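\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\dK}{d_{\mathrm K}}
\numberwithin{equation}{section}

\begin{document}

\title{Real roots of random polynomials with arbitrary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number $N_n$ of real roots of a random polynomial with independent coefficients, without assuming that its mean dominates the noise or is dominated by it. Under a mild nondegeneracy condition, we prove the Berry--Esseen bound $O(\log^4 n/\sqrt{\Var[N_n]})$. It holds for any profile of coefficient sizes, for any mean of polynomial size relative to the noise, and for discrete or heavy-tailed laws. The bound is optimal up to the logarithmic factor. As an application, we obtain variance asymptotics and central limit theorems for non-centered Weyl and elliptic polynomials.

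For generalized Kac polynomials, we locate the threshold for asymptotic normality up to a factor $\log\log n$. The central limit theorem holds for every admissible mean once the standard deviation is much larger than $\log n\log\log n$, and it can fail when the standard deviation has order $\log n$. The main new tool is a multiscale estimate for critical values, which shows that the real roots in each region are determined by a local group of coefficients.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let
\begin{equation}\label{e.pn}
P_n(x)=\sum_{j=0}^n\omega_jx^j
\end{equation}
have independent real coefficients, and let $N_n$ be its number of real roots. We ask for which such polynomials $N_n$ is asymptotically normal.

The size of $N_n$ was first studied by Bloch and P\'olya \cite{BP}, Littlewood and Offord \cite{LO}, and Kac \cite{Kac}. Its fluctuations have been treated one ensemble at a time, and mostly for \emph{centered} coefficients. Maslova \cite{MV,MD} found the variance and proved the central limit theorem (CLT) for Kac polynomials. For coefficients of polynomial growth, Nguyen and Vu \cite{NV} proved the CLT when $\Var[N_n]\gg\log n$, and the variance was studied in \cite{DN,Ng}. The Gaussian elliptic ensemble was treated by Bleher and Di \cite{BD} and Dalmao \cite{Dal}, and the Gaussian Weyl ensemble by Do and Vu \cite{DV}. For the latter, Berry--Esseen bounds appear in \cite{WLL}. Variance asymptotics and a CLT for Weyl polynomials with more general coefficients are due to Aguirre, Nguyen, and Wang \cite{ANW} and Aguirre and Nguyen \cite{AN}.

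Much less is known in the \emph{non-centered} case. Write
\[
M_n=\E[P_n],\qquad R_n=P_n-M_n
\]
for the signal and the noise. The expectation of $N_n$ was studied by Ibragimov and Maslova \cite{IM} and Do \cite{Do}. The first results on fluctuations were obtained recently by Do, Nguyen, and O'Rourke \cite{DNO}, who determined the variance and proved the CLT for Kac and hyperbolic polynomials with a constant nonzero mean. Their comparison principles concern coefficients of polynomial growth. They apply on intervals where the signal either dominates the noise, so that there are almost no roots, or is dominated by it, so that the roots behave as in the centered case. This leaves open the other non-centered ensembles, and all signals that actually compete with the noise.

Here we remove both restrictions for polynomials of the form \eqref{e.pn}. We show that $N_n$ is asymptotically normal as soon as its variance exceeds a power of $\log n$, whatever the shape of the signal and the sizes of the coefficients. We also show that a threshold of this kind is necessary.

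\subsection{Main results}

\begin{notation}
We write $N_P(I)$ for the number of distinct real zeros of $P$ in $I$, with $N_P(I)=0$ if $P\equiv0$, and $N_n=N_{P_n}(\R)$. If $\Var[X]>0$ and $\Phi$ is the standard normal distribution function, we set
\[
\dK(X)=\sup_{y\in\R}\Big|\PP\Big(X-\E[X]\le y\sqrt{\Var[X]}\Big)-\Phi(y)\Big|.
\]
We write $\|X\|_p=(\E|X|^p)^{1/p}$, and $D(z,r)$ is a closed disk. The symbols $\ll$, $\asymp$, $O(\cdot)$ have their usual meanings. Implied constants, and the positive constants $c,C$, depend only on the constants in the hypotheses. The reciprocal polynomial is $P_n^*(x)=x^nP_n(1/x)$, with mean $M_n^*$ and noise $R_n^*$.
\end{notation}

\begin{condition}[General coefficients]\label{c.H}
The coefficients $\omega_0,\dots,\omega_n$ are independent, $n\ge2$, and there are scales $v_j\ge0$ and numbers $q\in(0,1)$ and $\Lambda\ge\log n$ such that:
\begin{enumerate}[label={\rm(H\arabic*)}]
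\item\label{H1} $\sup_{a\in\R}\PP(|\omega_j-a|\le v_j)\le q$ whenever $v_j>0$;
\item\label{H2} $\PP(|\omega_j|>e^\Lambda v_j)\le n^{-10}$ for all $j$;
\item\label{H3} at least one of the following holds:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\PP(|\omega_j|<e^{-\Lambda}v_j)\le n^{-10}$ for all $j$;
\item all $v_j$ are positive and $e^{-\Lambda}\le v_{j+1}/v_j\le e^\Lambda$ for $j<n$.
\end{enumerate}
\end{enumerate}
\end{condition}

\begin{theorem}[General Berry--Esseen bound]\label{t.main}
Assume Condition \ref{c.H}, and let $I\subset\R$ be an interval with $\Var[N_{P_n}(I)]>0$. Then
\[
\dK\big(N_{P_n}(I)\big)\le C_q\,\frac{\Lambda\log^3n}{\sqrt{\Var[N_{P_n}(I)]}},
\]
where $C_q$ depends only on $q$.
\end{theorem}

Condition \ref{c.H} holds with $\Lambda=O(\log n)$ in each of the following cases. Here $A,\varepsilon>0$ are fixed, and the $\xi_j$ are i.i.d.\ and nonconstant with $\E|\xi_j|^\varepsilon<\infty$, but need not be centered.
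\begin{itemize}
\item The $\omega_j$ are Gaussian with arbitrary variances, and $|\E[\omega_j]|\le n^A\sqrt{\Var[\omega_j]}$.
\item $\omega_j=c_j\xi_j$ with arbitrary real $c_j$, and $\PP(|\xi_j|\le t)\ll t^\varepsilon$.
\item $\omega_j=m_j+c_j\xi_j$ with $n^{-A}\le|c_{j+1}/c_j|\le n^A$ and arbitrary $m_j$ satisfying $|m_j|\le n^A|c_j|$.
\end{itemize}
In all these cases the CLT holds whenever $\Var[N_n]/\log^8n\to\infty$. An integer-valued $X$ with $\Var[X]\ge1$ has an atom of mass $\gg\Var[X]^{-1/2}$, so the rate is optimal up to the factor $\log^4n$.

\begin{remark}
Hypothesis \ref{H3} cannot be dropped. For $j\ge1$, let $v_j=3^{-j^2}$ and $\omega_j=\pm2v_j$ with fair signs. Let $\omega_0$ be uniform on $\{0,3v_0\}$, with $v_0$ very large. Then \ref{H1} and \ref{H2} hold. If $\omega_0=0$, Rouch\'e's theorem isolates each nonzero root in its own annulus, so $N_n=n$. Otherwise $N_n\le2$.
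\end{remark}

In the remaining results we write $\omega_j=m_j+v_j\xi_j$, where $m_j,v_j$ are deterministic, the $\xi_j$ are independent, and for some fixed $p>2$ and $C_0$,
\begin{equation}\label{e.xi}
\E[\xi_j]=0,\qquad\Var[\xi_j]=1,\qquad\E|\xi_j|^p\le C_0.
\end{equation}
The \emph{Weyl} and \emph{elliptic} ensembles have $v_j=(j!)^{-1/2}$ and $v_j=\binom nj^{1/2}$, respectively. In the centered Gaussian case, each has $\Var[N_n]=(\kappa+o(1))\sqrt n$ for its own constant $\kappa>0$; see \cite{DV} and \cite{BD,Dal}.

\begin{theorem}[Non-centered Weyl and elliptic polynomials]\label{t.weyl}
Let $P_n(x)=\sum_{j=0}^nv_j(\mu+\xi_j)x^j$, where the $v_j$ are the Weyl or elliptic weights, $\mu\ne0$ is fixed, and \eqref{e.xi} holds. Then
\[
\Var[N_n]=\Big(\frac\kappa2+o(1)\Big)\sqrt n\qquad\text{and}\qquad\dK(N_n)\ll n^{-1/4}\log^4n.
\]
\end{theorem}

Thus the halving of the variance discovered in \cite{DNO} also occurs in these two ensembles.

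Polynomials of Kac type have too few real roots for Theorem \ref{t.main} to be informative, and we prove a finer result for them. The following hypothesis is that of \cite{Do,DNO}.

\begin{condition}[Polynomial growth]\label{c.A}
The $\xi_j$ satisfy \eqref{e.xi}. For some constants $\tau>-1/2$, $C_0$, and $N_0$, we have $|m_j|,|v_j|\le C_0(1+j)^\tau$ for all $j$, and $|v_j|\ge(1+j)^\tau/C_0$ for $j\ge N_0$.
\end{condition}

For $|x|\le1$, let $\delta_x=1-|x|+1/n$. For $1/2\le|x|\le1$, define the rescaled signal
\[
m_x(w)=\frac{M_n(x+\delta_xw/2)}{\sqrt{\Var[R_n(x)]}},
\]
and define $m_x^*$ in the same way from $M_n^*$ and $R_n^*$. The \emph{doubling index} of the signal is
\[
\mathfrak d_n=\sup_m\ \log\frac{1+\max_{|w|\le1}|m(w)|}{1+\max_{|w|\le1/4}|m(w)|},
\]
where $m$ ranges over all $m_x$ and $m_x^*$. It controls the local oscillation of the signal, and it may be small whether the signal is large or small. Condition \ref{c.A} always gives $\mathfrak d_n\ll\log n$.

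\begin{theorem}[Generalized Kac polynomials with an arbitrary mean]\label{t.kac}
Assume Condition \ref{c.A}. Let $I$ be an interval, possibly depending on $n$, and let $\sigma_n^2=\Var[N_{P_n}(I)]$. If
\[
\frac{\sigma_n}{(\mathfrak d_n+\log\log n)\log\log n}\to\infty,
\]
then $N_{P_n}(I)$ satisfies the CLT. In particular, the CLT holds for every signal allowed by Condition \ref{c.A} when $\sigma_n/(\log n\log\log n)\to\infty$.
\end{theorem}

When $\mathfrak d_n=O(1)$, it suffices that $\sigma_n^2/(\log\log n)^4\to\infty$. This includes centered polynomials and Kac polynomials with a constant mean, for which the criteria of \cite{NV,DNO} require $\sigma_n^2\gg\log n$. The next result shows that the last assertion of Theorem \ref{t.kac} is sharp up to the factor $\log\log n$.

\begin{theorem}[Failure of the CLT]\label{t.fail}
For infinitely many $n$ there are $m_0,\dots,m_n\in[-2,2]$ such that $P_n(x)=\sum_{j=0}^n(m_j+\xi_j)x^j$, with standard Gaussian $\xi_j$, satisfies
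\[
\Var[N_n]\asymp\log^2n\qquad\text{and}\qquad\dK(N_n)\gg1.
\]
\end{theorem}

\subsection{Comparison principles}
Let $P_{n,G}$ be obtained from $P_n$ by replacing the $\xi_j$ with independent standard Gaussians. The variance of $N_{P_{n,G}}(I)$ can be expressed through the Kac--Rice formulas of \cite[Section 7]{DNO}. The following theorem transfers it to general coefficients, with no domination hypothesis.

\begin{theorem}[Comparison without domination]\label{t.comp}
Let $I$ be any interval.
\begin{enumerate}
\item Under Condition \ref{c.A}, there is a coupling for which
\[
\|N_{P_n}(I)-N_{P_{n,G}}(I)\|_2\ll(\log\log n)^2.
\]
\item For the Weyl and elliptic weights, if \eqref{e.xi} holds and $|m_j|\le n^Av_j$ for some fixed $A$, then
\[
\Var[N_{P_n}(I)]=\Var[N_{P_{n,G}}(I)]+O(n^{1/2-c}).
\]
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{t.main} does not use a Gaussian comparison. We cut the real line into windows according to the Newton polygon of the scales $v_j$, and show that the number of roots in a window is determined by a local group of coefficients. The obstacle is that a tiny perturbation can split a double root, and the signal is free to create double roots. We therefore follow the \emph{complex} critical points of the polynomial while revealing $O(\log n)$ coefficients of rapidly decreasing size. The number of critical points is conserved. At each step, a critical value near zero stays near zero, on the next finer scale, with probability at most $q$.

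\begin{remark}
Several ingredients come from earlier work. Approximation by weakly dependent local counts goes back to Maslova \cite{MD}. Lacunary subsequences of coefficients were used for anti-concentration at a fixed point by Tao and Vu \cite{TV}. Maximal terms and Tur\'an-type inequalities were used for series with arbitrary coefficient sizes by Nazarov, Nishry, and Sodin \cite{NNS}. Lemma \ref{l.stable} is a one-dimensional quantitative Sard argument in the spirit of Yomdin \cite{Yom}. Our method uses the monomial basis, and it does not cover trigonometric or orthogonal ensembles.
\end{remark}

\subsection{Outline of the paper}
Section \ref{s.local} constructs the windows and bounds the number of roots in each of them. Section \ref{s.multiple} contains the estimate for critical values and the proof of Theorem \ref{t.main}. Theorem \ref{t.comp} is proved in Section \ref{s.comp}. In Section \ref{s.proofs} we prove Theorems \ref{t.weyl}, \ref{t.kac}, and \ref{t.fail}.

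\section{Local estimates for real roots}\label{s.local}

\subsection{Auxiliary results}

\begin{lemma}\label{l.double}
Let $g$ be analytic on $D(z,4r)$ with $|g|\le A$ there. Suppose that $\max_{D(z,r)}|g|\ge Ae^{-\lambda}>0$, where $\lambda\ge1$. Then $g$ has $O(\lambda)$ zeros in $D(z,3r)$, and $|g|\ge Ae^{-O(\lambda)}$ on some circle $|w-z|=r'$ with $r\le r'\le2r$. The constants are absolute.
\end{lemma}

\begin{proof}
Take $z=0$ and $r=A=1$, and choose $|w_0|\le1$ with $|g(w_0)|\ge e^{-\lambda}$. Write $g=bu$, where $b$ is the Blaschke product for $D(0,4)$ formed with the zeros of $g$ in $D(0,3)$. Then $|u|\le1$. Each factor of $b$ has modulus at most $16/19$ at $w_0$, so there are $O(\lambda)$ factors. Harnack's inequality for $-\log|u|$ gives $|u|\ge e^{-O(\lambda)}$ on $D(0,2)$. On $|w|=r'\le2$, the factor belonging to a zero $\zeta$ has modulus at least $|r'-|\zeta||/6$. The logarithm of this quantity has bounded average over $r'\in[1,2]$, and the lemma follows.
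\end{proof}

\begin{lemma}\label{l.clt}
Let $(\zeta_u)_{u\in\mathbb Z}$ be independent random elements and $m\ge1$. Let $S=\sum_uY_u$ be a finite sum, where $|Y_u|\le B$ and $Y_u$ is a function of $\zeta_{u-m},\dots,\zeta_{u+m}$. If $\Var[S]>0$, then $\dK(S)\ll mB/\sqrt{\Var[S]}$.
\end{lemma}

\begin{proof}
Collect the $\zeta_u$ into consecutive groups $Z_l$ of length $2m$. Then $S=\sum_lS_l$, where $S_l$ is a function of $(Z_l,Z_{l+1})$ and $|S_l|\le2mB$. The martingale differences of $S$ are
\[
D_l=\big(S_{l-1}-\E[S_{l-1}\mid Z_{l-1}]\big)+\big(\E[S_l\mid Z_l]-\E[S_l]\big).
\]
They form a centered $1$-dependent sequence, with $|D_l|\le8mB$ and $\sum_l\E[D_l^2]=\Var[S]$. For any centered $1$-dependent sequence, Chen and Shao \cite[Theorem 2.6]{CS} proved that
\[
\dK\Big(\sum_lD_l\Big)\ll\frac{\sum_l\E|D_l|^3}{\Var[\sum_lD_l]^{3/2}}.
\]
The right side is at most $8mB/\sqrt{\Var[S]}$.
\end{proof}

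\subsection{Lower bounds on small disks}
From here to the end of Section \ref{s.multiple}, we assume Condition \ref{c.H}. Since $0\le N_n\le n$, Theorem \ref{t.main} is trivial unless $n$ is large, $\Lambda\le n$, and some $v_j$ is positive. We assume all three.

Condition each $\omega_j$ on $|\omega_j|\le e^\Lambda v_j$, and under (H3a) also on $|\omega_j|\ge e^{-\Lambda}v_j$. This changes the law of $P_n$ by $O(n^{-9})$ in total variation. It preserves independence, and it preserves \ref{H1} after $q$ is increased to $(1+q)/2$. Our aim, Proposition \ref{p.decomp}, allows an exceptional probability $O(n^{-9})$, so we may assume that these bounds hold surely.

Choose an integer $k\asymp\log n$ with $q^k\le n^{-20}$, and set
\[
\rho=\frac1{100n},\qquad L=C_1k\Lambda,
\]
where $C_1$ is a large absolute constant. Fix a sign $\pm$, and define
\[
F(t)=e^tP_n(\pm e^t),\qquad a_j(t)=v_je^{(j+1)t},\qquad V(t)=\max_ja_j(t).
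\]
Under (H3a), choose a deterministic $T$ so large that every nonzero root satisfies $e^{-T}\le|x|\le e^T$. Otherwise (H3b) holds, and we take $T=4\Lambda$.

\begin{lemma}\label{l.ends}
With probability $1-O(n^{-19})$, the polynomial $P_n$ has $O(k)$ distinct real roots outside $\{e^{-T}\le|x|\le e^T\}$, and
\begin{equation}\label{e.maxterm}
\max_j|\omega_j|e^{(j+1)t}\ge e^{-5k\Lambda}V(t)\qquad\text{for all }|t|\le T.
\end{equation}
\end{lemma}

\begin{proof}
Under (H3a) this is immediate, so assume (H3b). By \ref{H1}, with probability $1-O(nq^k)$, every run of $k$ consecutive indices contains some $j$ with $|\omega_j|>v_j$. Consecutive $a_j(t)$ differ by a factor of at most $e^{5\Lambda}$, which gives \eqref{e.maxterm}.

On $|z|=e^{-2\Lambda}$ we have $|P_n(z)|\le2e^\Lambda v_0$. If $P_n$ has $m$ zeros in $D(0,e^{-4\Lambda})$, division by their Blaschke product shows that $|P_n|\le2e^{\Lambda-m\Lambda}v_0$ on that disk. On the other hand, Cauchy's estimate, applied to an index $j<k$ with $|\omega_j|>v_j$, bounds the maximum on that disk from below by $e^{-5k\Lambda}v_0$. Hence $m=O(k)$. The same argument applies to $P_n^*$.
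\end{proof}

\begin{lemma}\label{l.lower}
For each fixed $|t|\le T$, with probability $1-O(n^{-19})$,
\begin{equation}\label{e.lower}
\max_{D(t,\rho)}|F'|\ge e^{-13k\Lambda}V(t).
\end{equation}
\end{lemma}

\begin{proof}
Let $g(w)=\sum_ic_ie^{\lambda_iw}$ have at most $k$ terms, with distinct integers $\lambda_i\in[1,n+1]$. Applying $\prod_{l\ne i}(\partial_w-\lambda_l)$ at $w=0$ produces a nonzero integer multiple of $c_i$. By Cauchy's estimates,
\begin{equation}\label{e.turan}
\max_i|c_i|\le(k/\rho+n+1)^{k}\max_{D(0,\rho)}|g|\le n^{2k}\max_{D(0,\rho)}|g|.
\end{equation}
Let $J$ be a set of $k$ indices with the largest values of $a_j(t)$, and let $a=\min_{j\in J}a_j(t)$.

Suppose first that $a\ge e^{-10k\Lambda}V(t)$. Condition on the coefficients outside $J$. If two values $\omega,\omega'$ of the remaining vector both give $\max_{D(t,\rho)}|F'|<n^{-2k}a/2$, then \eqref{e.turan}, applied to the difference, gives $|\omega_j-\omega_j'|\le v_j$ for all $j\in J$. All such values therefore lie in one box, which has probability at most $q^k$ by \ref{H1}. Outside this box \eqref{e.lower} holds, because $n\le e^\Lambda$.

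Suppose next that $a<e^{-10k\Lambda}V(t)$. The terms outside $J$ contribute at most $e^{4\Lambda-10k\Lambda}V(t)$ to $|F'|$ on $D(t,\rho)$. When \eqref{e.maxterm} holds, its maximum is attained in $J$. By \eqref{e.turan}, the terms in $J$ then sum to a function with maximum modulus at least $e^{-7k\Lambda}V(t)$. Again \eqref{e.lower} follows.
\end{proof}

\subsection{The windows}
Let $\nu(t)$ be the largest $j$ with $a_j(t)=V(t)$. This is a nondecreasing, right-continuous step function. Put $t_0=-T$. Given $t_u$, write $\nu_u=\nu(t_u)$, and let $t_{u+1}$ be the least $t\in(t_u,T]$ such that
\begin{equation}\label{e.gap}
a_{\nu_u}(t)\le e^{-L}V(t)\qquad\text{and}\qquad a_{\nu(t)}(t_u)\le e^{-L}V(t_u).
\end{equation}
By convexity of $\log V$, each of these inequalities, once true, remains true as $t$ increases. If there is no such $t$, we stop and set $U=u$. Since $\nu_{u+1}>\nu_u$, we have $U\le n$.

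The \emph{windows} are $W_u=[t_u,t_{u+1})$ for $u<U$, and $W_U=[t_U,T]$. The \emph{blocks} are $\{j:\nu_u\le j<\nu_{u+1}\}$, where the first block is extended down to $j=0$ and the last block is $\{j\ge\nu_U\}$.

The ratio $a_j/a_i$ is increasing in $t$ when $j>i$. Hence, for $u<U$,
\begin{align}
a_j(t)&\le e^{-L}a_{\nu_{u+1}}(t)&&\text{if }j\le\nu_u\text{ and }t\ge t_{u+1},\label{e.left}\\
a_j(t)&\le e^{-L}a_{\nu_u}(t)&&\text{if }j\ge\nu_{u+1}\text{ and }t\le t_u.\label{e.right}
\end{align}
Moreover, each window has an index $j^*\in\nu(W_u)$ such that
\begin{equation}\label{e.flat}
a_{j^*}(t)\ge e^{-L}V(t)\qquad\text{for all }t\in W_u.
\end{equation}
Indeed, one of the inequalities in \eqref{e.gap} fails throughout $W_u$. If it is the first, take $j^*=\nu_u$. If it is the second, take the last value of $\nu$ on $W_u$ and use the convexity of $\log(V/a_{j^*})$.

For an interval $W\subset W_u$, let $W^\circ$ be the set of its points within distance $2L$ of one of its endpoints. Under (H3b) we have $W^\circ=W$. For $j\ne j^*$ with $v_j>0$, the function $\log(a_j/a_{j^*})$ is linear with slope of modulus at least one, and it is at most $L$ on $W$. It is therefore at most $-L$ on $W\setminus W^\circ$. Under (H3a), the term $j^*$ thus dominates the sum of the moduli of all other terms there. In both cases we have the following.
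\begin{equation}\label{e.nozero}
\parbox{0.8\textwidth}{$F$ has no zeros in $W\setminus W^\circ$. This remains true if the coefficients other than $\omega_{j^*}$ are multiplied by numbers in $[0,1]$.}
\end{equation}

\begin{lemma}\label{l.count}
There is $B\asymp L\log n$ such that, for each fixed interval $W\subset W_u$, we have $N_F(W)\le B$ with probability $1-O(n^{-18})$.
\end{lemma}

\begin{proof}
Let $Q(z)=F'(z)e^{-(j^*+1)z}/v_{j^*}$. For $t\in W$, let $r(t)$ be the larger of $\rho$ and one quarter of the distance from $t$ to $\R\setminus W$. By \eqref{e.flat}, we have $|Q|\le e^{2L}$ on $D(t,4r(t))$. If \eqref{e.lower} holds at $t$, then $\max_{D(t,\rho)}|Q|\ge e^{-L}$. Lemma \ref{l.double} then shows that $F'$ has $O(L)$ zeros in $D(t,3r(t))$.

The set $W^\circ$ is covered by $O(\log(L/\rho))=O(\log n)$ such disks. Now use Lemma \ref{l.lower}, Rolle's theorem, and \eqref{e.nozero}.
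\end{proof}

\section{Multiple roots and local dependence}\label{s.multiple}

\subsection{Critical values}
The following lemma is the key estimate. Its deterministic part $f_0$ is essentially arbitrary.

\begin{lemma}\label{l.screen}
Let $f_0$ be analytic on $\mathcal D=D(0,r)$, where $r\le2\rho$. Suppose that $|f_0'|>\eta$ on $\partial\mathcal D$ and that $f_0'$ has $d$ zeros in $\mathcal D$, counted with multiplicity. Let $K\ge1$, and let $\theta_1,\dots,\theta_k\in[-K,K]$ be independent, with $\sup_a\PP(|\theta_i-a|\le1)\le q$. Let $h_i(w)=b_ie^{\lambda_iw}$, where $1\le\lambda_i\le n+1$, $b_i>0$, and
\[
b_{i+1}\le\frac{b_i}{4K},\qquad10nKb_1\le\eta.
\]
Put $f=f_0+\sum_{i=1}^k\theta_ih_i$. With probability at least $1-dq^k$, the function $f+g$ has no multiple zero in $\mathcal D$ for any analytic $g$ satisfying $|g|\le b_k/4$ and $|g'|\le\eta/2$ on $\mathcal D$.

Also, $\PP(|f(0)|\le b_k/2)\le q^k$. This assertion does not need the hypotheses on $f_0'$ and $\eta$.
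\end{lemma}

\begin{proof}
On $\mathcal D$ we have $|h_i-b_i|\le b_i/10$ and $K\sum_i|h_i'|\le\eta/2$. By Rouch\'e's theorem, every function considered below has exactly $d$ critical points in $\mathcal D$, and none on $\partial\mathcal D$.

Consider a family $\varphi+\theta h$ of such functions, where $\theta$ ranges over a compact real interval. By the Weierstrass preparation theorem and Puiseux expansions, its critical points can be labeled as $d$ continuous functions of $\theta$, each analytic outside a finite set. Let $c(\theta)$ be one of them, and let $y(\theta)=(\varphi+\theta h)(c(\theta))$ be the critical value. The derivative in $w$ vanishes at $c(\theta)$, so the chain rule gives
\begin{equation}\label{e.envelope}
y(\theta)-y(\theta')=\int_{\theta'}^\theta h(c(s))\,ds.
\end{equation}

Let $f_i=f_0+\sum_{l\le i}\theta_lh_l$. For $i\ge1$, let $Z_i$ be the number of critical points $c\in\mathcal D$ of $f_i$, counted with multiplicity, for which $|f_i(c)|\le b_i/2$. Let $Z_0=d$.

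Fix $\theta_1,\dots,\theta_{i-1}$, and apply \eqref{e.envelope} to $f_{i-1}+\theta h_i$ for $|\theta|\le K$. Along each branch, $\re y$ increases at rate at least $0.9b_i$. The set $\{\theta:|y(\theta)|\le b_i/2\}$ therefore lies in an interval of length less than $2$, and it contains $\theta_i$ with probability at most $q$. If $i\ge2$ and this set is nonempty, then
\[
|y(0)|\le b_i/2+1.1Kb_i\le b_{i-1}/2,
\]
so the branch was counted by $Z_{i-1}$. Consequently,
\[
\E[Z_i\mid\theta_1,\dots,\theta_{i-1}]\le qZ_{i-1},\qquad\text{and hence}\qquad\PP(Z_k>0)\le dq^k.
\]
If $Z_k=0$, apply \eqref{e.envelope} to $f+\theta g$ for $0\le\theta\le1$. Every critical value of $f+g$ in $\mathcal D$ then has modulus greater than $b_k/4$. This proves the first assertion.

For the second assertion, repeat the recursion with the single function $y(\theta)=f_{i-1}(0)+\theta b_i$.
\end{proof}

\subsection{A locally dependent approximation}
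Fix an interval $I\subset\R$. For each sign and each $u$, let
\[
X_u^\pm=N_{P_n}\big(I\cap\{\pm e^t:t\in W_u\}\big).
\]

\begin{proposition}\label{p.decomp}
There are variables $Y_u^\pm\in[0,\min(B,n)]$, each a function of the coefficients in the blocks $u-k-1,\dots,u+k+1$, with the following property. With probability $1-O(n^{-9})$, we have $X_u^\pm=Y_u^\pm$ for all $u$ and both signs, and
\[
N_{P_n}(I)=\sum_{u=0}^U(Y_u^++Y_u^-)+O(k).
\]
\end{proposition}

\begin{proof}
Fix $u$ and a sign, and let $W=\{t\in W_u:\pm e^t\in I\}$. Call $j$ \emph{far left} if $u\ge k+1$ and $j\le\nu_{u-k-1}$. Call it \emph{far right} if $u+k+2\le U$ and $j\ge\nu_{u+k+2}$. Delete all far terms from $F$, and let $Y_u^\pm$ be the minimum of $B$ and the number of zeros of the resulting function in $W$. We show that the deletion is unlikely to change the number of zeros.

Suppose that far left indices exist. Cover $W^\circ$ by $O(L/\rho)=O(n^3)$ disks $D(t,\rho)$ with $t\in W^\circ$, and consider one of them. Write
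\[
F(t+w)=f_0(w)+\sum_{i=1}^k\theta_ih_i(w)+g(w).
\]
Here $g$ collects the far left terms, and $\theta_ih_i$ is the term of index $j=\nu_{u-i}$, with $b_i=a_j(t)$ and $\theta_i=(\pm1)^j\omega_j/v_j$. The function $f_0$ collects all other terms, so it is independent of the $\theta_i$. Take $K=e^\Lambda$ and $\eta=e^{-L/2}V(t)$. By \eqref{e.left},
\[
b_1\le e^{-L}V(t),\qquad b_{i+1}\le e^{-L}b_i,\qquad|g|+|g'|\le e^{4\Lambda-L}b_k\quad\text{on }D(0,4\rho).
\]
These bounds imply the hypotheses of Lemma \ref{l.screen} on the $b_i$ and on $g$.

On $D(0,4\rho)$ we have $|f_0'|\le e^{4\Lambda}V(t)$ and $|f_0'(w)-F'(t+w)|\le e^{4\Lambda-L}V(t)$. Suppose that \eqref{e.lower} holds at $t$. If $C_1$ is large enough, Lemma \ref{l.double} gives $r\in[\rho,2\rho]$ such that $|f_0'|>\eta$ on $|w|=r$ and $f_0'$ has $O(L)$ zeros inside this circle. The existence of such an $r$ depends only on $f_0$, so we may apply Lemma \ref{l.screen} conditionally on $f_0$. Outside an event of probability $O(n^{-19}+Lq^k)=O(n^{-18})$, none of the functions
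\[
f_0+\sum_i\theta_ih_i+sg,\qquad0\le s\le1,
\]
has a multiple zero in $D(0,\rho)$. The second assertion of Lemma \ref{l.screen}, applied with $t$ an endpoint of $W$, shows that with probability $1-O(q^k)$ none of them vanishes at an endpoint.

Take a union bound over the disks and use \eqref{e.nozero}. With probability $1-O(n^{-15})$, as the far left terms are scaled down to zero, all zeros in $W$ stay simple and none reaches an endpoint. Their number is therefore constant.

Next delete the far right terms, if there are any. The argument is the same, using the indices $\nu_{u+2},\dots,\nu_{u+k+1}$ and \eqref{e.right}. The far left terms already removed change $F'$ by at most $e^{4\Lambda-L}V(t)$ on $D(t,4\rho)$, so \eqref{e.lower} still provides the required circle.

The proposition now follows from Lemmas \ref{l.ends} and \ref{l.count} and a union bound over $u$ and the sign.
\end{proof}

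\subsection{Proof of Theorem \ref{t.main}}
Let $N=N_{P_n}(I)$, $\sigma^2=\Var[N]$, and $S=\sum_u(Y_u^++Y_u^-)$. Since $N\le n$ and $S\ll n^2$, Proposition \ref{p.decomp} gives
\begin{equation}\label{e.NS}
\|N-S\|_2\ll k.
\end{equation}
The means of $N$ and $S$ thus differ by $O(k)$, and so do their standard deviations. We may assume that $\sigma$ exceeds a large multiple of $k$, since otherwise the theorem is trivial. As $|N-S|\ll k$ with probability $1-O(n^{-9})$, Lemma \ref{l.clt} yields
\[
\dK(N)\le\dK(S)+O\Big(\frac k\sigma+n^{-9}\Big)\ll\frac{kB}\sigma\ll\frac{\Lambda\log^3n}\sigma.\qed
\]

\section{Comparison principles: Reduction to the Gaussian case}\label{s.comp}

\subsection{Main ingredients}
By H\"older's inequality applied to the difference of two independent copies, \eqref{e.xi} gives constants $c_0>0$ and $q<1$ such that
\begin{equation}\label{e.nondeg}
\sup_a\PP(|\xi_j-a|\le c_0)\le q.
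\end{equation}
We also use the following coupling theorem.

\begin{lemma}[Sakhanenko \cite{Sak}; see also \cite{Shao}]\label{l.sak}
Let $p>2$, and let $X_1,\dots,X_m$ be independent and centered, with finite $p$th moments. They can be coupled with independent centered Gaussians $X_j'$ of the same variances so that
\[
\E\max_{l\le m}\Big|\sum_{j\le l}(X_j-X_j')\Big|^p\le C_p\sum_{j\le m}\E|X_j|^p.
\]
\end{lemma}

The next lemma replaces the domination hypothesis. The size of the signal enters it only through a logarithm.

\begin{lemma}\label{l.stable}
Let $m,\Gamma,g$ be analytic on $D(0,1)$ and real on $[-1,1]$. Suppose that:
\begin{itemize}
\item $m$ is deterministic and $|m|\le e^\lambda$, where $\lambda\ge1$;
\item $\Gamma$ is a centered Gaussian function, $\E\max|\Gamma|^2\le C_0$, and $\Var[\Gamma(w)]\ge1/C_0$ for $w\in[-1/2,1/2]$;
\item $g$ is random, possibly dependent on $\Gamma$, and $\E\max|g|\le\varepsilon\le1/2$.
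\end{itemize}
Then for every interval $J\subset[-1/2,1/2]$,
\[
\PP\big(N_{m+\Gamma+g}(J)\ne N_{m+\Gamma}(J)\big)\ll\sqrt\varepsilon\,\big(\lambda+\log(1/\varepsilon)\big).
\]
\end{lemma}

\begin{proof}
For $w_0\in[-1/2,1/2]$, let $\gamma=\Gamma(w_0)/\sqrt{\Var[\Gamma(w_0)]}$ and $h(w)=\E[\gamma\Gamma(w)]$. Since $|h|\ll1$ on $D(0,1)$ and $h(w_0)\gg1$, there is a constant $r>0$ such that $|h|\asymp1$ on $D(w_0,8r)$. After splitting $J$ into $O(1)$ pieces, we may assume that $J\subset D(w_0,r)$. The function $\Psi=(m+\Gamma)/h-\gamma$ is independent of $\gamma$. With probability $1-O(\sqrt\varepsilon)$, we have $|g|\le\sqrt\varepsilon$ and $|\Psi|\le e^\lambda/\varepsilon$ on $D(w_0,8r)$.

If the two counts differ, then for some $s\in[0,1]$ the function $\Psi+\gamma+sg/h$ has a multiple zero in $\overline J$ or a zero at an endpoint. Put $\eta=C\sqrt\varepsilon$. By Cauchy's estimate, $-\gamma$ then lies within distance $\eta$ of $\Psi(E)$, where
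\[
E=\partial J\cup\{w\in\overline J:|\Psi'(w)|\le\eta\}.
\]
If $|\Psi'|\le2\eta$ throughout $\overline J$, then $\Psi(E)$ lies in an interval of length $O(\eta)$. Otherwise, Lemma \ref{l.double} applied to $\Psi'\pm\eta$ shows that $E$ has $O(\lambda+\log(1/\varepsilon))$ components. Each is mapped by $\Psi$ to an interval of length at most $\eta$. In either case, the $\eta$-neighborhood of $\Psi(E)$ has measure $O(\eta(\lambda+\log(1/\varepsilon)))$. Since $\gamma$ has a bounded density and is independent of $\Psi$, the lemma follows.
\end{proof}

\subsection{Generalized Kac polynomials}\label{s.kac}
Assume Condition \ref{c.A}, and write $\ell=\log\log n$. Let $|x|\le1$, $\delta=\delta_x$, and $J_x=[x-\delta/8,x+\delta/8]$. We use repeatedly that
\[
|z|^j\ll e^{-j\delta/4}\qquad\text{for }z\in D(x,3\delta/4),\ 0\le j\le n.
\]

\begin{lemma}\label{l.moment}
We have $\|N_{P_n}(J_x)\|_4+\|N_{P_n^*}(J_x)\|_4\ll\log(3/\delta)$.
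\end{lemma}

\begin{proof}
Let $1\le l\le n/4$. The coefficients of a polynomial of degree less than $N_0+l$ are at most $(16/\delta)^{N_0+l}$ times its maximum modulus on $D(x,\delta/8)$. Condition on all $\xi_j$ except those with $N_0\le j<N_0+l$. As in Lemma \ref{l.lower}, the event
\[
\max_{D(x,\delta/8)}|P_n|\le(\delta/C)^{Cl}
\]
confines the remaining variables to a box, which has probability at most $q^l$ by \eqref{e.nondeg}. Also, $\E\max_{D(x,\delta/2)}|P_n|\ll\delta^{-\tau-1}$. Markov's inequality and Lemma \ref{l.double} give
\[
\PP\big(N_{P_n}(J_x)>Cl\log(3/\delta)\big)\ll q^l+e^{-l}.
\]
For $l>n/4$ this probability is zero if $C$ is large, and the moment bound follows. The same proof applies to $n^{-\tau}P_n^*$, whose maximum on $D(x,\delta/2)$ has expectation $O(1/\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.comp}(1)]
For $|x|\ge1/2$, direct summation gives
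\[
\Var[R_n(x)]\asymp\delta^{-2\tau-1},\qquad\Var[R_n^*(x)]\asymp n^{2\tau}\delta^{-1}.
\]
Let $r_x$ and $\Gamma_x$ be the noises of $P_n$ and $P_{n,G}$, rescaled in the same way as $m_x$. We have $|m_x|\ll\delta^{-1/2}$ on $D(0,1)$, which also proves that $\mathfrak d_n\ll\log n$. The function $\Gamma_x$ satisfies the hypotheses of Lemma \ref{l.stable}; the bound on its maximum follows by averaging $|\Gamma_x|^2$ over disks inside $D(0,3/2)$. The same statements hold for the reciprocal polynomial.

Partition $\{0,\dots,n\}$ into dyadic groups, according to the size of $j$ when $j\le n/2$ and of $n-j$ when $j>n/2$. Split each group by parity. Apply Lemma \ref{l.sak} to the variables $v_j\xi_j$, independently in each of the resulting sets $\beta$. For $z\in D(x,\delta/2)$ we have $|1-z^2|\ll\delta$. By summation by parts, the contribution of $\beta$ to $\E\max_{D(x,\delta/2)}|P_n-P_{n,G}|$ is
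\[
\ll\Big(\max_{j\in\beta}|v_j|\Big)|\beta|^{1/p}e^{-\delta\min\beta/4}.
\]
Since $p>2$, $\tau>-1/2$, and $n\delta\ge1$, the sum over $\beta$ is
\[
\ll\sum_{2^i\le n}2^{i(\tau+1/p)}e^{-c2^i\delta}+n^{\tau+1/p}e^{-cn\delta}\ll\delta^{-\tau-1/2+c}.
\]
For the reciprocal polynomials, the corresponding sum is
\[
\ll n^\tau\delta^{-1/p}+(n^{\tau+1/p}+\log n)e^{-cn\delta}\ll n^\tau\delta^{-1/2+c}.
\]
Thus $\E\max|r_x-\Gamma_x|\ll\delta^c$ in both cases.

Let $H=\log^An$, where $A$ is a large constant. The roots of $P_n$ outside $[-1,1]$ correspond to the nonzero roots of $P_n^*$ in $(-1,1)$. We may therefore write $N_{P_n}(I)=\sum_JX_J$, where $X_J$ counts the roots of $P_n$ or $P_n^*$ in an interval $J\subset J_x$, and there are $O(1)$ intervals for each dyadic size of $\delta_x$. Let $X_J^G$ be the counts for $P_{n,G}$.

There are $O(\ell)$ intervals with $\delta_x>1/H$. By Lemma \ref{l.moment}, they contribute $O(\ell^2)$ in $L^2$ to either sum. For the other intervals, Lemma \ref{l.stable} with $\lambda\ll\log n$ and $\varepsilon\ll H^{-c}$ gives
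\begin{equation}\label{e.agree}
\PP(X_J\ne X_J^G)\ll\log^{-12}n,
\end{equation}
provided that $A$ is large. By H\"older's inequality and Lemma \ref{l.moment}, we have $\|X_J-X_J^G\|_2\ll\log^{-2}n$. Summing over the $O(\log n)$ intervals completes the proof.
\end{proof}

\subsection{Weyl and elliptic polynomials}\label{s.weyl}
\begin{proof}[Proof of Theorem \ref{t.comp}(2)]
By \eqref{e.nondeg}, both $P_n$ and $P_{n,G}$ satisfy Condition \ref{c.H}, in case (H3b), with the same $q$, the same $\Lambda\asymp\log n$, and scales $c_0v_j$. They therefore have the same windows, with $L\asymp\log^2n$ and $B\asymp\log^3n$. The factor $c_0$ does not affect the windows, and we omit it from $a_j$ and $V$.

Multiplying the two inequalities in \eqref{e.gap} gives
\[
(t_{u+1}-t_u)(\nu_{u+1}-\nu_u)\ge2L.
\]
Call $u$ a \emph{bulk} index if $n^{3/4}\le\nu_u\le n-n^{3/4}$. The windows have total length $8\Lambda$. By the Cauchy--Schwarz inequality, there are $O(\sqrt n)$ windows in all, and $O(n^{3/8})$ of them are not in the bulk. Call $u'$ a \emph{neighbor} of $u$ if $|u'-u|\le2k+2$. Variables $Y_u^\pm$ and $Y_{u'}^\pm$ are independent unless $u'$ is a neighbor of $u$. Together with \eqref{e.NS}, this gives
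\begin{equation}\label{e.varsum}
\Var[N_{P_n}(I)]=\sum_{u\text{ bulk}}\ \sum_{u'\text{ neighbor}}\ \sum_{s,s'\in\{\pm\}}\Cov[Y_u^s,Y_{u'}^{s'}]+O(n^{2/5}).
\end{equation}

We next describe $F$ near a point $t$ for which $\nu=\nu(t)$ lies in $[n^{3/4}/2,n-n^{3/4}/2]$. Put $\Delta=\sqrt\nu$ in the Weyl case and $\Delta=\sqrt{\min(\nu,n-\nu)}$ in the elliptic case, so that $n^{3/8}\ll\Delta\le n^{1/2}$. The sequence $\log v_j$ is concave. For $|j-\nu|\le n^{2/3}$, the explicit formulas for $v_j$ give
\begin{equation}\label{e.second}
2\log v_j-\log v_{j-1}-\log v_{j+1}\asymp\Delta^{-2}.
\end{equation}
In this range, $a_j(t)/V(t)$ therefore lies between $c\exp(-C(j-\nu)^2/\Delta^2)$ and $C\exp(-c(j-\nu)^2/\Delta^2)$. Outside this range, concavity bounds it by $\exp(-cn^{1/6}|j-\nu|/\Delta)$. Set
\[
b_j(w)=\frac{a_j(t)}{V(t)\sqrt\Delta}\,e^{(j-\nu)w/\Delta},\qquad b_{-1}=b_{n+1}=0.
\]
The preceding estimates give
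\begin{gather}
\max_{|w|\le2}|b_j|\ll\Delta^{-1/2}e^{-|j-\nu|/\Delta},\qquad\sum_j\max_{|w|\le2}|b_{j+1}-b_j|\ll\Delta^{-1/2},\label{e.b1}\\
\sum_jb_j(w)^2\asymp1,\qquad\sum_jb_j(w)\asymp\sqrt\Delta\qquad\text{for }w\in[-1,1].\label{e.b2}
\end{gather}
Up to a nonvanishing factor, $F(t+w/\Delta)$ equals
\begin{equation}\label{e.localform}
\sum_j(\pm1)^j\Big(\frac{m_j}{v_j}+\xi_j\Big)b_j(w).
\end{equation}
In the Gaussian case, this function satisfies the hypotheses of Lemma \ref{l.stable} with $\lambda\ll\log n$.

Fix a bulk index $u$, and take $\Delta$ at $t_u$. By \eqref{e.second}, both inequalities in \eqref{e.gap} hold at $t=t_u+C\sqrt L/\Delta$. Hence $W_u$ has length $O(\sqrt L/\Delta)$, and $\nu_{u+1}-\nu_u\ll\sqrt L\,\Delta$. The same bounds apply in turn to the adjacent windows on either side. The neighboring windows are thus covered by $O(\log^2n)$ intervals of the form $|w|\le1/2$. At their centers, $\nu=\nu_u+O(\Delta\log^2n)$ and the values of $\Delta$ are comparable.

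Apply Lemma \ref{l.sak} to the $\xi_j$ with $|j-\nu_u|\le\Delta\log^3n$, treating even and odd $j$ separately. Couple the other variables independently. By summation by parts and \eqref{e.b1}, the expected maximum on $D(0,1)$ of the difference between \eqref{e.localform} and its Gaussian analogue is
\[
\ll(\Delta\log^3n)^{1/p}\Delta^{-1/2}+n^{-10}\ll n^{-c}.
\]
Lemma \ref{l.stable} and Proposition \ref{p.decomp} now show that, with probability $1-O(n^{-c})$, the variables $Y_{u'}^\pm$ agree with their Gaussian analogues for all neighbors $u'$ of $u$. They are bounded by $B$, so each covariance in \eqref{e.varsum} differs from its Gaussian analogue by $O(B^2n^{-c})$. There are $O(k\sqrt n)$ covariances, and the result follows after decreasing $c$.
\end{proof}

\section{Proof of the main theorems using the comparison principles}\label{s.proofs}

\subsection{Proof of Theorem \ref{t.weyl}}
We keep the notation of Section \ref{s.weyl}, with $I=\R$. Let $Z_u^\pm$ be the variables of Proposition \ref{p.decomp} for the centered Gaussian polynomial. Let $\Sigma$ be the sum of $\Cov[Z_u^-,Z_{u'}^-]$ over bulk indices $u$ and their neighbors $u'$.

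On the negative axis, the signal in \eqref{e.localform} is $\mu\sum_j(-1)^jb_j(w)$, which is $O(\Delta^{-1/2})$ by \eqref{e.b1}. We may include it in the perturbation $g$ of Lemma \ref{l.stable}. On the positive axis, the signal has modulus $\gg\sqrt\Delta$ by \eqref{e.b2}, while the maximum of the noise has bounded expectation. Thus, under the coupling used for a given bulk index $u$, with probability $1-O(n^{-c})$ we have
\[
Y_{u'}^-=Z_{u'}^-\quad\text{and}\quad Y_{u'}^+=0\qquad\text{for all neighbors }u'.
\]
By \eqref{e.varsum}, $\Var[N_n]=\Sigma+O(n^{1/2-c})$.

To evaluate $\Sigma$, apply \eqref{e.varsum} to the centered Gaussian polynomial, with standard Gaussian variables $G_j$ in place of the $\xi_j$. By symmetry, the two sums with equal signs both equal $\Sigma$. For the mixed terms, replace $\sum_j(\pm1)^jG_jb_j$ by
\[
\sum_i(G_{2i}\pm G_{2i+1})b_{2i},
\]
adding an independent Gaussian $G_{n+1}$ if needed. By \eqref{e.b1}, the error has expected maximum $O(\Delta^{-1/2})$. The new functions for the two signs are independent, and Lemma \ref{l.stable} gives $\Cov[Z_u^+,Z_{u'}^-]\ll n^{-c}$. Hence
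\[
2\Sigma=(\kappa+o(1))\sqrt n.
\]
This proves the variance asymptotics. The bound on $\dK(N_n)$ follows from Theorem \ref{t.main} with $\Lambda\asymp\log n$.\qed

\subsection{Proof of Theorem \ref{t.kac}}
We keep the notation and the coupling of Section \ref{s.kac}. Put $B_n=C(\mathfrak d_n+\ell)$ and $\eta=\log^{-12}n$, and consider an interval $J\subset J_x$ with $\delta=\delta_x\le1/H$.

With probability $1-O(\eta)$, we have $\max|\Gamma_x|\le1/\eta$ and $|m_x(0)+\Gamma_x(0)|\ge\eta$. Let $a=\max_{|w|\le1/4}|m_x|$. Considering the cases $a>2/\eta$ and $a\le2/\eta$, we find on this event that
\[
\max_{|w|\le1/4}|m_x+\Gamma_x|\gg\eta^2(1+a),\qquad\max_{|w|\le1}|m_x+\Gamma_x|\ll\eta^{-1}e^{\mathfrak d_n}(1+a).
\]
Lemma \ref{l.double} and \eqref{e.agree} give $\PP(X_J>B_n)\ll\eta$. By Lemma \ref{l.moment}, it follows that $\|X_J\|_2\ll B_n$. In particular, the $O(\ell)$ intervals with $\delta<4H/n$ contribute $O(B_n\ell)$ to $N_{P_n}(I)$ in $L^2$. The intervals with $\delta>1/H$ contribute $O(\ell^2)$, as before.

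For each remaining interval, keep the whole signal, but keep only those Gaussian noise terms whose degree, in $P_n$ or $P_n^*$ as appropriate, lies in $[1/(H\delta),H/\delta]$. Let $Y_J$ be the minimum of $B_n$ and the number of roots in $J$ of the resulting polynomial. Since $\tau>-1/2$, the discarded part of $\Gamma_x$ has variance $O(H^{-c})$ uniformly on $D(0,3/2)$. Its maximum on $D(0,1)$ therefore has expectation $O(H^{-c/2})$. For $A$ large, Lemma \ref{l.stable} and \eqref{e.agree} give $\PP(X_J\ne Y_J)\ll\eta$, and hence $\|X_J-Y_J\|_2\ll\log^{-2}n$. Therefore
\[
\Big\|N_{P_n}(I)-\sum_JY_J\Big\|_2\ll B_n\ell=o(\sigma_n).
\]

All retained degrees are at most $n/4$. Each $Y_J$ thus depends on $O(\ell)$ consecutive dyadic groups of Gaussian variables, and there are $O(1)$ intervals for each group. Lemma \ref{l.clt} gives $\dK(\sum_JY_J)\ll B_n\ell/\sigma_n\to0$. Slutsky's theorem completes the proof.\qed

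\subsection{Proof of Theorem \ref{t.fail}}
We construct a nonnegative signal which dominates the noise except near about $\log n$ tangencies, at which the noise is strongly correlated.

Let $r$ be a large integer, and set
\[
D=2\lceil e^{C_2r}\rceil,\qquad n=(2r+1)D-2,\qquad\eta=n^{-1/20}.
\]
Then $r\asymp\log n$. We choose the constant $C_2$ so large that every factor $e^{O(r)}$ below is at most $n^{1/100}$. Put $y_i=(r+i)/(4r)$ for $1\le i\le r$, and define
\begin{gather*}
Q(y)=4^{-r}\prod_{i=1}^r(y-y_i)^2,\qquad A_1(x)=(1+x^2+\dots+x^{D-2})\,Q(x^D),\\
A_2(x)=\sum_{\substack{0\le j\le n^{1/4}\\ j\text{ even}}}(x^j+x^{n-j}),\qquad M_n=A_1+A_2.
\end{gather*}
Both $A_1$ and $A_2$ are nonnegative on $\R$, have degree $n$, and have coefficients in $[-1,1]$. The $y_i$ are equally spaced, so for $y\in\mathbb C$,
\begin{equation}\label{e.Q}
|Q(y)|\ge\eta^2e^{-O(r)}\max(1,|y|)^{2r}\qquad\text{if }\min_i|y-y_i|\ge\eta/r.
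\end{equation}

Gaussian concentration on $O(\log n)$ disks shows that, with probability $1-O(n^{-10})$,
\begin{equation}\label{e.noise}
|R_n(z)|+|R_n^*(z)|\le\delta_x^{-1/2}\log n\qquad\text{for all }|x|\le1,\ z\in D(x,\delta_x/2).
\end{equation}
Assume \eqref{e.noise}, and let $|x|\le1$.
\begin{itemize}
\item If $n^{-2/5}\le\delta_x\le\log^{-3}n$, then $A_2(x)=A_2^*(x)\gg\min(\delta_x^{-1},n^{1/4})$, which exceeds the noise.
\item If $\delta_x<n^{-2/5}$, then \eqref{e.Q} gives $A_1^*(x)\ge n^{-1/8}\delta_x^{-1}$, which exceeds the noise. The same bound holds for $A_1(x)$, unless $|x^D-y_i|<\eta/r$ for some $i$.
\end{itemize}
By Lemma \ref{l.moment}, the roots of $P_n$ and $P_n^*$ with $\delta_x>\log^{-3}n$ contribute $O((\log\log n)^2)$ in $L^2$.

It remains to examine the $2r$ points $x_*=\pm y_i^{1/D}$, at which $\delta_{x_*}\asymp1/D$. Let $\Omega$ be the component of $\{|z^D-y_i|\le\eta/r\}$ containing $x_*$. It has diameter $O(\eta/D)$, and the only zero of $A_1$ in $\Omega$ is a double zero at $x_*$. On $\partial\Omega$,
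\[
|A_1|\ge n^{-1/8}D,\qquad|A_2+R_n|\ll\sqrt D\log n.
\]
By Rouch\'e's theorem, $P_n$ has exactly two zeros in $\Omega$.

The variable $Z(x_*)=(A_2+R_n)(x_*)$ is Gaussian, with mean $O(n^{1/4})$ and variance $\asymp D$. With probability $1-O(rn^{-1/40})$, all $2r$ of these variables have modulus at least $n^{-1/40}\sqrt D$. By Cauchy's estimate, $A_2+R_n$ varies by $O(\eta\sqrt D\log n)$ on $\Omega$, so it then has constant sign on $\Omega\cap\R$. If $Z(x_*)>0$, then $P_n$ has no real root in $\Omega$. If $Z(x_*)<0$, it has two, one on each side of $x_*$.

Lemma \ref{l.moment} gives $\|N_n\|_4\ll\log^2n$, so the exceptional events are negligible in $L^2$. We conclude that
\[
\|N_n-S\|_2\ll(\log\log n)^2,\qquad\text{where }S=2\sum_{x_*}\mathbf 1_{\{Z(x_*)<0\}}\in[0,4r].
\]

Since $\Cov[R_n(x),R_n(x')]=\sum_{j=0}^n(xx')^j$, the correlation $\varrho$ of two of the variables $Z(x_*)$ is at least a positive constant when the points have the same sign. It is $O(1/D)$ when they have opposite signs. The covariance of the two indicators is $(2\pi)^{-1}\arcsin\varrho+o(1)$, uniformly in the points. Hence $\Var[S]\asymp r^2$, and so $\Var[N_n]\asymp\log^2n$.

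Finally, the standardization of $N_n$ differs by $o(1)$ in $L^2$ from the standardization of $S$, which is bounded by a constant. It therefore stays a positive distance from the normal law, and $\dK(N_n)\gg1$.\qed

\end{document}
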